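# Minimal Deterministic Echo State Networks Provably Learn Chaotic Dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benchmarks suggest that minimal deterministic echo state networks (MESNs) reconstruct chaotic attractors accurately with reusable hyperparameters, although their forecasts sometimes diverge abruptly. We prove a reconstruction theorem for the tanh delay line and simple cycle at the benchmark values: reservoir weight 0.1, input weights ±0.01, and bias 1. The readout is linear and is fitted to one trajectory by ridge regression with a fixed offset and preconditioner. For every finely sampled polynomial flow in $D$ dimensions whose data have dimension greater than $D-1$, the trained network is stable in closed loop for all time. Its dynamics converge in $C^2$ to the true flow, on and off the attractor. With suitable input signs and sampling step, $N$ neurons give an approximation error of order $\exp(-cN^{a})$, with $a>0$. For hyperbolic attractors, the climate and the estimated correlation dimension also converge.

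> A chain of identical neurons with identical links looks too simple to model an arbitrary chaotic flow. Its neurons differ only in the signs with which they receive the data. We show that this difference is enough. Signed sums of neurons behave like products of past inputs, and these products can represent any polynomial law of motion. They also provide a readout that holds a constant signal in place. Training a small correction to this readout gives a forecast that cannot break down, however long it runs.

## I. Introduction

A useful surrogate of a chaotic system must reproduce its long-term statistics, or *climate*, while running on its own output. Echo state networks (ESNs) attempt this with a fixed recurrent reservoir and a trained linear readout. The reservoir is usually random. Rodan and Tiňo [1] replaced it with a simple deterministic graph that carries a single weight.

Martinuzzi [2] compared such MESNs with random ESNs on 91 chaotic flows and found median errors up to 41% lower. The same study reused one set of hyperparameters for several systems. It also recorded forecasts that look accurate for hundreds of steps and then fail. Later experiments stored several attractors in one MESN [3].

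Existing theory does not cover these networks. The universality theorems for simple cycles [4,5] use linear neurons, a nonlinear readout, and a reservoir chosen for the target. For random ESNs, Hart, Hook, and Dawes proved that a reconstructing readout exists with positive probability [6], and that ridge regression gives $L^2$ approximation [7]. The latter does not control the closed loop. The polynomial approximation rates of Ref. [8] also concern the open loop, and the forecast bounds of Ref. [9] grow exponentially with the horizon. Oishi *et al.* [10] design input layers that limit the number of slow modes, and they test the resulting reconstructions numerically.

Can one minimal reservoir, with its weights fixed in advance, be guaranteed to learn a chaotic flow from a single trajectory? We show that it can. To our knowledge, this is the first such guarantee for a nonlinear minimal reservoir. It covers approximation, training, and stability over infinite time. The result is asymptotic, and we report no simulations.

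## II. Task and Methods

We observe all $D\ge2$ coordinates $u(t)$ of a flow at intervals $\tau$. The network is trained to predict the next sample and is then fed its own predictions.

### A. Minimum Complexity Echo State Networks

The neurons evolve by

$$x_i(t)=\tanh\big(1+0.01\,s_i\cdot u(t)+0.1\,x_{i-1}(t-1)\big),\qquad 1\le i\le N,\tag{1}$$

with $s_i\in\{\pm1\}^D$. The delay line has $x_0=0$, and the simple cycle has $x_0=x_N$. The numerical values are those of Ref. [2]. Equation (1) is a contraction, so the input history determines the state.

With a linear readout, the cycle is not a universal filter. Under zero input all its neurons agree, so their responses to a final impulse span at most $2^D$ dimensions, whatever $N$ is. Our proof therefore has to use the fact that samples of a flow vary slowly.

Let $s^1=(1,\dots,1)$, and for $j\ge2$ let $s^j$ be $s^1$ with entry $j$ reversed. We take every $s_i$ from the $2D$ *letters* $\pm s^j$. The $s^j$ form a basis, and we work in the coordinates

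$$v^j=0.01\,s^j\cdot u.$$

The *word* of neuron $i$ is $(s_i,s_{i-1},\dots)$. Let $\ell$ be the least integer with $16^\ell>114\sqrt D$, so that $\ell=2$ for $D=3$. A reservoir has *depth* $n$ if every string of $m=\ell n$ letters begins the word of some neuron. A de Bruijn sequence achieves this with $(2D)^m$ neurons on the cycle, and with $m-1$ more on the line.

### B. Chaotic Systems and Training

Let $\Omega$ be the real ball $|v|<0.14$. For $D=3$ it contains all $u$ with $|u|<7$, and data with a larger range can be rescaled. We make three assumptions on the vector field $f$, its flow $\varphi_s$, and a probability measure $\mu$.

1. The field $f$ is holomorphic on the polydisc $\max_j|v^j|<0.21$. Every polynomial or entire field qualifies.
2. There is an open set $U$ with $\overline U\subset\Omega$ and $\varphi_s(\overline U)\subset U$ for all $s>0$.
3. The measure $\mu$ is supported in $\overline U$, and every Borel set of full $\mu$-measure has Hausdorff dimension greater than $D-1$.

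For a chaotic flow with $D=3$, the last condition is the expected one, since the Kaplan–Yorke dimension exceeds 2.

A *warm-up* is an input sequence $(v(t))_{t\le0}$ in $U$ with increments at most $\tau\max_{\overline U}|f|$. The *standard warm-up* of length $t_0$ from $y$ holds the input at $y$ until time $-t_0$ and then follows the true orbit. For other warm-ups we put $t_0=0$.

The training data $v(0),\dots,v(T)$ continue a standard warm-up of length at least $1/\tau$. In Sec. III D we construct matrices $P$ and $\Psi$ that depend on neither the system nor the data. The readout is $W_{\rm out}=P+\tau M\Psi$, where $M$ minimizes

$$\frac1T\sum_{t=0}^{T-1}\Big|\frac{v(t+1)-Px(t)}{\tau}-M\Psi x(t)\Big|^2+\beta|M|^2.\tag{2}$$

Here $|M|$ is the Frobenius norm. After a warm-up, the forecast is given by $\hat v(0)=v(0)$ and $\hat v(t+1)=W_{\rm out}x(t)$.

### C. Accuracy Metrics

We compare measures in the Wasserstein-1 distance $d_W$. Let $\mu_T$ be the empirical measure of $v(0),\dots,v(T-1)$. If $\mu$ is ergodic for $\varphi_\tau$, then $d_W(\mu_T,\mu)\to0$ for $\mu$-almost every training orbit.

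As in Ref. [2], we also use the correlation dimension error (CDE). For a measure $\nu$, the Grassberger–Procaccia estimate [11] is the fitted slope of $\log(\nu\otimes\nu)\{|y-y'|<\rho\}$ against $\log\rho$. We fix finitely many radii, avoiding the countably many at which the true correlation sum jumps. The estimate is then weakly continuous at the true measure. The CDE is the absolute difference between the estimates for the forecast and the true system.

## III. Results

### A. One Deterministic Reservoir Serves All Systems

**Theorem 1.** There is a constant $K$ depending only on $D$, and there are positive constants $C,\alpha,\gamma,\tau_0,\varepsilon_0$ and $\lambda<1$ depending only on $f,U,\mu$, with the following property. Train a reservoir of depth $n$ by Eq. (2), with

$$\tau\le\tau_0,\qquad K\log(1/\tau)\le n\le1/\tau,\qquad\beta\ge e^{-\alpha n}.$$

Suppose that $\varepsilon:=(\beta+d_W(\mu_T,\mu))^\gamma\le\varepsilon_0$. Then:

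(a) After any warm-up, the forecast stays in $\Omega$ forever, and

$$|\hat v(t+1)-\varphi_\tau(\hat v(t))|\le C\tau(\varepsilon+\lambda^{t+t_0})\qquad(t\ge0).$$

(b) There is a $C^2$ diffeomorphism $\psi$ of $\mathbb R^D$ with $\|\psi-\varphi_\tau\|_{C^2(U)}\le C\tau\varepsilon^{1/3}$ such that every forecast converges exponentially to an orbit of $\psi$.

With de Bruijn signs and $\beta=e^{-\alpha n}$, the theorem gives $\varepsilon\le N^{-c}+d_W(\mu_T,\mu)^\gamma$. At a given $\tau$, the first term can be made as small as $e^{-c'/\tau}$. Finer sampling allows far fewer neurons.

**Theorem 2.** Let $n=\lceil K\log(1/\tau)\rceil$. There is a sign pattern, independent of the system, for which Theorem 1 holds with $N\le n^{1/a}$ neurons. The exponent $a>0$ depends only on $D$. For $\beta=e^{-\alpha n}$,

$$\varepsilon\le\exp(-\alpha\gamma N^{a})+d_W(\mu_T,\mu)^\gamma.$$

**Theorem 3.** In either setting, suppose that $\bigcap_{s>0}\varphi_s(\overline U)$ is a transitive hyperbolic attractor, other than an equilibrium or a periodic orbit. Let $\nu$ be its Sinai–Ruelle–Bowen (SRB) measure, and let $\eta>0$. If $\tau$ and $\varepsilon$ are small enough, then for the standard warm-up of any length from Lebesgue-almost every $y\in U$, every limit of the empirical measures of the forecast is within $\eta$ of $\nu$. In particular, the long-run CDE tends to zero with $\tau$ and $\varepsilon$.

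### B. Signed Sums of Neurons Act as Monomials

Write a history as $(v_0,v_1,\dots)$, with $v_k$ the input $k$ steps ago. The symbol $\partial_k$ denotes a derivative in a component of $v_k$.

For a power series $F$, let $\|F\|_\rho$ be the sum of its absolute coefficients, each weighted by $\rho^{\rm degree}$. This norm is submultiplicative, and series of norm at most $\rho$ may be substituted for the variables. Put $r=0.1$, $R=0.3$, and $\|\cdot\|=\|\cdot\|_R$.

The rest state $x_*=\tanh(1+rx_*)$ lies in $(0.7929,0.7930)$. Put $h_*=1+rx_*$ and $\sigma(h)=\tanh(h_*+h)-x_*$. A neuron with letter $\pm s^j$ has centered state $x_i-x_*=\sigma(\pm v_0^j+rz)$, where $z$ is the previous centered state of its predecessor.

We have $\sigma_1:=\sigma'(0)\in(0.371,0.372)$ and

$$J_0(h):=\frac{\sigma'(h)}{\sigma_1}=1-\kappa h+(3x_*^2-1)h^2+(\tfrac83x_*-4x_*^3)h^3+\cdots,$$

with $\kappa=2x_*\in(1.58,1.59)$. The next two coefficients lie in $(0,0.9)$ and $(0,0.13)$. For the others we use $\operatorname{sech}^2h=-\sum_{k\in\mathbb Z}(h-\zeta_k)^{-2}$, where $\zeta_k=i\pi(k+\frac12)$. Since $|h_*-\zeta_k|>1.9$ and $\sum_k|h_*-\zeta_k|^{-2}=x_*/h_*<2\sigma_1$, the coefficient of $h^p$ has modulus at most $2(p+1)1.9^{-p}$.

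In particular, all coefficients with $p\ge2$ have modulus at most 1. The series $\hat\sigma$ formed from the absolute coefficients of $\sigma$ satisfies

$$\hat\sigma(1)\le1,\qquad\hat\sigma(0.316)\le0.155,\qquad\hat\sigma'(0.316)\le0.62.$$

An *ideal neuron* is the function of the history defined by an infinite word. Since $0.62r<1/16$, induction along the word gives

$$\|x-x_*\|\le0.155,\qquad\|\partial_kx\|\le0.62\cdot16^{-k},\qquad\|x-x'\|\le16^{-m},\tag{3}$$

the last for neurons whose words share their first $m$ letters. These bounds hold at radius 0.2 for the neurons of a finite delay line as well, because its boundary contributes $rx_*<0.08$ to the argument of $\sigma$.

**Lemma 1.** For each string $w$ of length $l$ over $\{1,\dots,D\}$, there is a linear combination $G_w$ of ideal neurons, with absolute coefficient sum at most $2\cdot19^l$, such that

$$G_w=\Pi_wA_w,\qquad\Pi_\emptyset=1,\qquad\Pi_{wj}=\Pi_w\,q_w\,v_l^j.$$

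The factors have the following properties.

- The series $q_w$ and $A_w$ have constant term 1 and lie within $1/5$ of 1 in norm. Also $q_\emptyset=1$, and $\|A_w-1\|\le0.09$ for $l\ge1$.
- The series $q_w$ involves only $v_0,\dots,v_{l-1}$, and $\|\partial_kA_w\|\le16^{l-k}$ for $k\ge l$.
- If $w=j\cdots j$ is nonempty, then $G_w$ involves only coordinate $j$.

*Proof.* Let $G_\emptyset$ be any ideal neuron divided by $x_*$. Its properties follow from Eq. (3).

For $w=j_0\cdots j_{l-1}$, put $a_k=v_k^{j_k}$, $H_0(z)=z$, and

$$H_{k+1}(z)=\tfrac12\big[H_k(\sigma(a_k+rz))-H_k(\sigma(-a_k+rz))\big].$$

Let $z_l$ be the centered ideal neuron with constant letter $s^{j_{l-1}}$, evaluated on $(v_l,v_{l+1},\dots)$. Then $H_l(z_l)$ is a signed average of $2^l$ ideal neurons.

Let $\mathbb E$ be the uniform average over $\xi\in[-1,1]$, and define

$$Q_k(z)=\mathbb E J_k'(\xi a_k+rz),\qquad J_{k+1}(h)=J_0(h)\,\frac{Q_k(\sigma(h))}{Q_k(0)}.$$

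Induction gives $(H_k\circ\sigma)'=\sigma_1H_k'(0)J_k$, together with

$$H_{k+1}(z)=\sigma_1a_kH_k'(0)\,\mathbb EJ_k(\xi a_k+rz),\qquad H_{k+1}'(z)=r\sigma_1a_kH_k'(0)Q_k(z).\tag{4}$$

Write $J_k=1+\sum_{p\ge1}J_{k,p}h^p$, where the coefficients are series in the inputs. We claim that

$$\|J_{k,1}+\kappa\|\le0.12,\qquad\|J_{k,p}\|\le1.6\quad(p\ge2).\tag{5}$$

This holds for $k=0$. Assume it for $k$. The moments of $\xi$ are nonnegative, so the norms of the coefficients of $Q_k(z)-J_{k,1}$ are bounded by the coefficients of

$$1.6\,\big[\mathbb E(1-\xi R-rz)^{-2}-1\big]=1.6\Big[\frac1{(1-rz)^2-R^2}-1\Big].$$

Hence $\|Q_k(0)+\kappa\|\le0.28$. Thus $Q_k(0)$ is invertible, with $\|Q_k(0)^{-1}\|\le1/1.3$.

The linear coefficient of $Q_k(z)/Q_k(0)$ has norm at most $1.6\cdot0.2/(0.91^2\cdot1.3)<0.3$. The norms of all its nonconstant coefficients sum to at most $1.6(1/0.72-1/0.91)/1.3<0.36$. Using $\hat\sigma(1)\le1$, we obtain

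$$\|J_{k+1,1}+\kappa\|\le0.372\cdot0.3<0.12,\qquad\|J_{k+1,p}\|\le1+1.59\cdot0.36<1.6.$$

This proves Eq. (5).

Let $q_w$ be $Q_{l-1}(0)$ divided by its constant term, whose modulus is at least 1.46. Then $\|q_w-1\|\le0.28/1.46<1/5$. Let $A_w=\mathbb EJ_{l-1}(\xi a_{l-1}+rz_l)$. Since $\|rz_l\|\le0.016$,

$$\|A_w-1\|\le1.71\cdot0.016+1.6\Big[\frac1{0.6}\log\frac{1.284}{0.684}-1.016\Big]<0.09.$$

For $k\ge l$ we have $\partial_kA_w=rQ_{l-1}(z_l)\partial_kz_l$ and $\|Q_{l-1}(z_l)\|\le2$, so Eq. (3) gives the derivative bound. Finally, Eq. (4) shows that $H_l(z_l)$ is $\Pi_wA_w$ times a constant of modulus at least $\sigma_1(1.46\,r\sigma_1)^{l-1}\ge19^{-l}$. ∎

The reservoir thus contains perturbed delay monomials, similar to those built explicitly in next-generation reservoir computing [12]. Since $q_w-1$ and $A_w-1$ have no constant term,

$$\|q_w-1\|_\rho,\ \|A_w-1\|_\rho\le2\rho/3\qquad(\rho\le R).\tag{6}$$

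### C. The Readouts Expand Analytic Functions

The perturbations are of fixed size. We absorb them in a variant of Horner's division scheme. Let $\mathcal A_\rho$ be the algebra of real power series in $y=(y^1,\dots,y^D)$ with finite norm $\|\cdot\|_\rho$.

**Lemma 2.** Substitute elements of $\mathcal A_\rho$ for the history. Suppose that, for some $\eta<1$ and all $w,j$,

$$\|A_w-1\|_\rho\le\eta,\qquad\|q_wv_{|w|}^j-y^j\|_\rho\le\eta\rho.$$

Put $\varrho=(1-\eta)\rho$. Every $e\in\mathcal A_\rho$ has expansions

$$e=\sum_{|w|<n}c_wG_w+\sum_{|w|=n}\Pi_we_w,$$

with scalars $c_w$ independent of $n$, such that

$$(1-\eta)\sum_{|w|<n}\varrho^{|w|}|c_w|+\varrho^n\sum_{|w|=n}\|e_w\|_\rho\le\|e\|_\rho.$$

*Proof.* Give $\mathbb R\times\mathcal A_\rho^D$ the norm $|c|+\rho\sum_j\|e_j\|_\rho$. The map $(c,(e_j))\mapsto c+\sum_jy^je_j$ has an isometric right inverse, obtained by assigning each nonconstant monomial to its first variable. The map

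$$(c,(e_j))\mapsto cA_w+\sum_jq_wv_{|w|}^je_j$$

differs from it by at most $\eta$. By the Neumann series, it has a right inverse of norm at most $1/(1-\eta)$. Apply this inverse to $e_w$, starting from $e_\emptyset=e$. We get

$$\Pi_we_w=c_wG_w+\sum_j\Pi_{wj}e_{wj},\qquad(1-\eta)|c_w|+\varrho\sum_j\|e_{wj}\|_\rho\le\|e_w\|_\rho.$$

Iteration proves the lemma. ∎

The first application is a readout that preserves constant signals and depends only weakly on the past.

**Lemma 3.** There is a vector-valued series $Y_0$ in the $G_w$ with $Y_0(y,y,\dots)=y$ in $\mathcal A_{0.2}^D$. Its component $j$ involves only coordinate $j$, and the numbers $p_k=\|\partial Y_0^j/\partial v_k^j\|_{0.14}$ satisfy

$$\sum_kk\,p_k\le0.7.\tag{7}$$

*Proof.* Work in one coordinate, and index $G_w,\Pi_w,A_w$ by the length $l$ of $w=j\cdots j$. On the constant history, $y=G_1+\Pi_1(1-A_1)$. Run the recursion of Lemma 2 from $l=1$, with $\rho=0.3$ and $\eta=1/5$. It gives

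$$Y_0^j=G_1+\sum_{l\ge1}c_lG_l,\qquad\sum_l0.24^{\,l-1}|c_l|\le0.09/0.8=0.1125.$$

By Eq. (6), both $\|G_l\|_{0.21}$ and $\|\Pi_l\|_{0.21}$ are at most $0.2394^l$. The series therefore converges geometrically at radius 0.21, and the remainder tends to zero.

At radius $\rho=0.14$, the derivative norms of each factor $q_w$ or $A_w$ sum to at most $2/3$, because $p(\rho/R)^{p-1}\le1$ for all $p\ge1$. The product rule gives

$$\sum_k\|\partial_kG_l\|_\rho\le l(1+4\rho/3)(\rho+2\rho^2/3)^{l-1}\le1.2\,l\cdot0.154^{\,l-1}.$$

Lemma 1 also gives $\sum_{k\ge l}(k-l+1)\|\partial_kG_l\|_\rho\le0.16\cdot0.154^{\,l-1}$. Therefore

$$\sum_kk\|\partial_kG_l\|_\rho\le\big(1.2\,l(l-1)+0.16\big)0.154^{\,l-1}.$$

Now $0.154/0.24<0.65$, and $l(l-1)0.65^{\,l-1}<3.6$, with its maximum at $l=5$. The sum in Eq. (7) is thus at most $0.16+0.1125(4.32+0.16)<0.7$. ∎

Define the feature vector $\mathbf G=(6^{|w|}G_w)_{|w|<n}$. On complex histories with Euclidean norms $|v_k|\le0.145$, Eq. (6) gives $\sum_{|w|=l}|\Pi_w|^2\le0.16^{2l}$. The block of $\mathbf G$ with $|w|=l$ therefore has norm at most $1.2\cdot0.96^l$.

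Split $Y_0$ and $\mathbf G$ into the terms with $l\le k/2$ and those with $l>k/2$. Apply the derivative bound of Lemma 1 to the first group and Cauchy's estimate to the second. For some $\theta<1$, we obtain $\|\partial_kY_0\|_{0.205}\le C\theta^k$. Further Cauchy estimates give, on real histories in $\Omega$ and uniformly in $n$,

$$|\partial_{k_1}\cdots\partial_{k_p}Y_0|+|\partial_{k_1}\cdots\partial_{k_p}\mathbf G|\le C\theta^{\max k_i}\qquad(1\le p\le4).\tag{8}$$

### D. Finite Reservoirs Suffice

Call a real history in $\Omega$ *slow* if its increments are at most $\tau^{1/2}$. Let $[F]$ be the supremum, over slow histories, of $|F|$ and of $\theta^{-\max k_i}|\partial_{k_1}\cdots\partial_{k_p}F|$ for $1\le p\le3$. We may move $\theta$ closer to 1 whenever needed.

**Lemma 4.** There are constants $K,\alpha_0,a,C$ and $\theta<1$, depending only on $D$, such that the following holds for small $\tau$. If $n\ge K\log(1/\tau)$, every reservoir of depth $n$ admits matrices $P,\Psi$ with

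$$[Px-Y_0]+[\Psi x-\mathbf G]\le C\tau e^{-\alpha_0n}.\tag{9}$$

If $n=\lceil K\log(1/\tau)\rceil$, the same holds for some reservoir with $N\le n^{1/a}$.

*Proof.* Truncate $Y_0$ to $l<n$. The discarded part and its derivatives are exponentially small in $n$, and they also satisfy Eq. (8). Taking the geometric mean of these bounds and enlarging $\theta$ makes this part exponentially small in $[\cdot]$.

The truncated series and $\mathbf G$ are combinations of ideal neurons. The absolute coefficient sums of their components form a vector of Euclidean norm at most $C(114\sqrt D)^n=C16^me^{-\alpha_1n}$, where $\alpha_1>0$.

Replace each ideal neuron by an actual neuron with the same first $m$ letters. This defines $P$ and $\Psi$. By Eq. (3) and Cauchy's estimate, the error is at most $Ce^{-\alpha_1n}$, and a derivative of it with largest index $k$ is at most

$$Ce^{-\alpha_1n}\min(1,16^{m-k})\le Ce^{-\alpha_1n}\theta^{k-m}.$$

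Choose $\theta$ with $\theta^{-\ell}\le e^{\alpha_1/2}$. All errors are now at most $Ce^{-\alpha_2n}$ in $[\cdot]$, for some $\alpha_2>0$. Take $K=4/\alpha_2$, so that $\tau^{-2}\le e^{\alpha_2n/2}$. Equation (9) follows with $\alpha_0=\alpha_2/4$.

For the second claim, cut each word after $m$ letters and set the centered state beyond the cut to zero. Write $v_k=v_0+d_k$. Each cut neuron has norm at most 1 when $v_0$ has radius 0.2 and the $d_k$ have radius 0.1.

Discard the monomials of degree above $10m$ in $v_0$ or above $p$ in the $d_k$. On the complex region $|v_0^j|\le0.15$, $|d_k^j|\le\tau^{1/3}$, this costs at most

$$\max\{0.75^{10m},(10\tau^{1/3})^p\}\le16^{-m}.$$

Here $p$ can be chosen to depend only on $D$, because $m=O(\log(1/\tau))$. The resulting polynomials span a space of dimension $d\le(10m+1)^D(Dm+1)^p$.

Among these polynomials, choose a basis of maximal determinant in absolute value. By Cramer's rule, every other one is a combination of this basis with coefficients of modulus at most 1. Concatenate the $d$ chosen words to form a reservoir with $dm\le n^{1/a}$ neurons, and replace each ideal neuron by the corresponding combination.

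Slow histories have $|d_k|\le m\tau^{1/2}\le\tau^{1/3}/2$ for $k<m$. Cauchy's estimate therefore costs at most $C\tau^{-1}$ for three derivatives. The earlier error bounds grow by at most $Cd\tau^{-1}$, which our choices of $K$ and $\alpha_0$ absorb. ∎

From now on we use only Eq. (9), so the remaining argument proves Theorems 1 and 2 together.

### E. One Trajectory Determines the Dynamics off the Attractor

Dimension greater than $D-1$ is known to make polynomial and analytic fields identifiable [13,14]. We need a quantitative form, related to the propagation of smallness in Ref. [15]. Fix concentric balls with $\overline U\subset\Omega_1\Subset\Omega_2\Subset\Omega_3\Subset\Omega$.

**Lemma 5.** There is $\gamma\in(0,\frac12]$ such that every holomorphic $F$ with $|F|\le e^{-1}$ on the complex ball $|y|<0.14$ satisfies

$$\sup_{\Omega_2}|F|\le\Big(\int|F|^2d\mu\Big)^\gamma.$$

*Proof.* Otherwise there are such functions $F_k$, and numbers $L_k\ge1$, with

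$$\sup_{\Omega_2}|F_k|=e^{-L_k},\qquad\|F_k\|_{L^2(\mu)}\le e^{-(2^k+k)L_k}.$$

The functions $V_k=L_k^{-1}\log|F_k|$ are negative and plurisubharmonic, with supremum $-1$ on $\Omega_2$. They are therefore bounded in $L^1_{\rm loc}$. Hence $V=\sum_k2^{-k}V_k$ is plurisubharmonic and not identically $-\infty$.

Chebyshev's inequality gives $\mu\{V_k>-2^k\}\le e^{-2k}$. By the Borel–Cantelli lemma, the real set $E=\{V=-\infty\}\cap\mathbb R^D$ has full $\mu$-measure. Its dimension thus exceeds $D-1$.

The Marstrand–Mattila slicing theorem [16, Ch. 10] now provides a family of parallel lines, of positive $(D-1)$-dimensional measure, each meeting $E$ in a set of positive dimension. Planar polar sets have dimension zero, so $V=-\infty$ on the whole of each line inside the ball. By Fubini's theorem, $E$ has positive volume. This is impossible, because a pluripolar set meets $\mathbb R^D$ in a Lebesgue-null set. (See Ref. [17] for the potential theory.) ∎

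Picard iteration in $\mathcal A_{0.2}^D$ gives $s_0\in(0,1]$ such that

$$\|\varphi_s^j-y^j\|_{0.2}\le C|s|\le0.005/\sqrt D\qquad(|s|\le s_0).$$

Decrease $s_0$ so that $\varphi_s(\Omega_2)\subset\Omega_3$ for these $s$. Define a model history and a regression target by

$$\mathbf h(y)=\big(\varphi_{-\min(k\tau,s_0)}(y)\big)_{k\ge0},\qquad e=\frac{\varphi_\tau-Y_0\circ\mathbf h}{\tau}.$$

**Lemma 6.** Under the hypotheses of Theorem 1, the minimizer of Eq. (2) satisfies

$$|M|\le C,\qquad\sup_{\Omega_2}|e-M\mathbf G\circ\mathbf h|\le C\varepsilon.$$

*Proof.* Since $Y_0$ preserves constants, $\|Y_0\circ\mathbf h-y\|_{0.2}\le C\sum_k\theta^kk\tau$. So $e$ is bounded in $\mathcal A_{0.2}^D$, uniformly in $\tau$.

Along $\mathbf h$, Eq. (6) gives $\|A_w-1\|_{0.2}\le0.137$ and

$$\|q_wv_{|w|}^j-y^j\|_{0.2}\le0.005+0.205\cdot0.137<0.2/6.$$

Lemma 2 applies with $\rho=0.2$ and $\eta=\varrho=1/6$. The coefficients $6^{-|w|}c_w$ form a matrix $M_*$ with $|M_*|\le C$ and $|e-M_*\mathbf G\circ\mathbf h|\le C\,0.96^n$ on $\Omega_2$.

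Put $\delta=e^{-\alpha n/2}\le\sqrt\beta$. Since $n\le1/\tau$, we can choose $\alpha$ so small that $0.96^n$, $e^{-\alpha_0n}$, and $\tau^{-1}\theta^{s_0/\tau}$ are all at most $C\delta$.

The training history at time $t$ agrees with $\mathbf h(v(t))$ up to lag $s_0/\tau$. By Eqs. (8) and (9), for any matrix $M$, the residual in Eq. (2) differs from $(e-M\mathbf G\circ\mathbf h)(v(t))$ by at most $C\delta(1+|M|)$.

The objective at $M_*$ is therefore at most $C\beta$. Hence the minimizer has $|M|\le C$, and $F=e-M\mathbf G\circ\mathbf h$ satisfies $\int|F|^2d\mu_T\le C\beta$.

The function $F$ is holomorphic and uniformly bounded on the complex ball of radius 0.14. Thus $|F|^2$ is uniformly Lipschitz on $\Omega_2$, and

$$\int|F|^2d\mu\le C\big(\beta+d_W(\mu_T,\mu)\big).$$

Apply Lemma 5 to the components of $F$, divided by a constant. ∎

### F. The Closed Loop Is Stable

By Lemmas 4 and 6, the trained output has the form

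$$Y=Y_0+\tau Y_1,\qquad[Y_1]\le C.$$

We reduce this recursion with memory to a one-step map, following Kirchgraber's idea for multistep integrators [18]. In this subsection $\mathbb R^D$ carries the maximum norm.

*Proof of Theorems 1 and 2.* Choose a smooth $\chi$ with $0\le\chi\le1$, equal to 1 on $\Omega_1$ and supported in $\Omega_2$. Let $\phi$ be the time-$\tau$ map of a smooth field that equals $f$ on $\Omega_3$ and has compact support in $\Omega$.

Let $\mathcal K$ consist of the maps $\mathrm{id}+\tau g$, where $g\in C^3$ vanishes outside $\Omega$ and its partial derivatives of order $p$ are bounded by $B_p$, for $0\le p\le3$. The $B_p$ are chosen below. For small $\tau$ these maps are diffeomorphisms preserving $\Omega$. Given $\Phi_1,\Phi_2,\ldots\in\mathcal K$, put

$$h_0=\mathrm{id},\qquad h_k=\Phi_k^{-1}\circ h_{k-1},\qquad\mathcal T(\Phi_1,\Phi_2,\dots)=(1-\chi)\phi+\chi\,Y(h_0,h_1,\dots).$$

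These histories are slow when $\tau$ is small.

*Step 1: $\mathcal T$ takes values in $\mathcal K$.* Write $C_B$ for constants that depend on the $B_p$. With $\Phi_i=\mathrm{id}+\tau g_i$, we have $h_k-\mathrm{id}=-\tau\sum_{i=1}^kg_i\circ h_i$. The chain rule and the discrete Gronwall inequality bound each partial derivative of order $p\le3$ of $h_k-\mathrm{id}$ by

$$\tau kB_p+C_B\tau^2k^2e^{C_B\tau k}.\tag{10}$$

Integrating along the segment from the constant history gives

$$Y_0(h_0,h_1,\dots)-\mathrm{id}=\sum_kS_k\,(h_k-\mathrm{id}),$$

with matrix-valued functions $S_k$ that satisfy $|S_k|\le p_k$. Once $\tau$ is small in terms of the $B_p$, Eqs. (8) and (10) give $\|S_k\|_{C^3}\le C\theta^{k/2}$. Likewise $\|Y_1(h_0,h_1,\dots)\|_{C^3}\le C$. Neither constant depends on the $B_p$.

By Eq. (7), the derivatives of order $p$ of $(\mathcal T-\mathrm{id})/\tau$ are at most

$$0.7B_p+C(1+B_0+\dots+B_{p-1})+C_B\tau.$$

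Choose $B_0,\dots,B_3$ large in this order, and then $\tau_0$ small. The last expression is then at most $B_p$.

*Step 2: $\mathcal T$ contracts.* For two sequences in $\mathcal K$,

$$\|h_k-h_k'\|_\infty\le e^{C\tau k}\sum_{i=1}^k\|\Phi_i-\Phi_i'\|_\infty.$$

The set of slow histories is convex, so

$$\|\mathcal T\Phi-\mathcal T\Phi'\|_\infty\le\sum_{i\ge1}\omega_i\|\Phi_i-\Phi_i'\|_\infty,\qquad\omega_i=\sum_{k\ge i}(p_k+C\tau\theta^k)e^{C\tau k}.$$

At $\tau=0$ the $\omega_i$ sum to $\sum_kkp_k\le0.7$. They decay exponentially, so there is a fixed $\lambda<1$ such that, for all small $\tau$,

$$\sum_i\omega_i\lambda^{-i}\le3/4.\tag{11}$$

Backward $\phi$-orbits from $\Omega_2$ agree with $\mathbf h$ up to lag $s_0/\tau$. Lemma 6, Eqs. (8) and (9), and $\delta\le\varepsilon$ give

$$\|\mathcal T(\phi,\phi,\dots)-\phi\|_\infty\le C_1\tau\varepsilon.\tag{12}$$

*Step 3: the forecast is confined.* Encode the warm-up by maps $\psi_t\in\mathcal K$, $t<0$, with $\psi_t(v(t))=v(t+1)$. In general, take $\psi_t=\mathrm{id}+\chi\cdot(v(t+1)-v(t))$. For a standard warm-up, take instead $\psi_t=\mathrm{id}$ for $t<-t_0$ and $\psi_t=\phi$ for $-t_0\le t<0$. The latter maps do not depend on the starting point.

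For $t\ge0$, put $\psi_t=\mathcal T(\psi_{t-1},\psi_{t-2},\dots)$. Then $\hat v(t+1)=\psi_t(\hat v(t))$ for as long as the forecast lies in $\Omega_1$. Induction with Eqs. (11) and (12) gives

$$\|\psi_t-\phi\|_\infty\le\tau(4C_1\varepsilon+2B_0\lambda^{t+t_0}),\qquad\|\psi_{t+1}-\psi_t\|_\infty\le2B_0\tau\lambda^t.\tag{13}$$

Both inequalities are immediate for $t<0$.

By Gronwall's inequality, a forecast segment that starts in $U$ stays within $C(\varepsilon+\tau)$ of the true orbit for two time units. That orbit lies in $U$, and after one time unit it lies in the compact subset $\varphi_1(\overline U)$ of $U$. For small $\varepsilon_0$ and $\tau_0$, we can restart this argument every $\lceil1/\tau\rceil$ steps. The forecast therefore stays in $\Omega_1$, and after one time unit it stays in a compact subset of $U$. This proves (a).

*Step 4: the forecast approaches a one-step orbit.* By Eq. (13), $\psi_t$ converges uniformly to a map $\psi$. By Eq. (11), this limit is the same for all warm-ups. The interpolation inequality $\|g\|_{C^2}\le C\|g\|_\infty^{1/3}\|g\|_{C^3}^{2/3}$, applied to the differences in Eq. (13), gives

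$$\|\psi_t-\psi\|_{C^2}\le C\tau\lambda^{t/3},\qquad\|\psi-\phi\|_{C^2}\le C\tau\varepsilon^{1/3}.$$

Put $\Theta_t=\psi^{-t}\circ\psi_{t-1}\circ\dots\circ\psi_0$. Compositions of $t$ of these maps or their inverses have first and second derivatives bounded by $e^{C\tau t}$. Hence

$$\|\Theta_{t+1}-\Theta_t\|_{C^1}\le C\tau\lambda^{t/3}e^{C\tau t}.$$

For small $\tau$, the $\Theta_t$ converge to a map $\Theta$ with $\|\Theta-\mathrm{id}\|_{C^1}\le C\tau$, which is a diffeomorphism. Since $\hat v(t)=\psi^t\Theta_t(\hat v(0))$,

$$|\hat v(t)-\psi^t\Theta(\hat v(0))|\le C\tau\lambda^{t/4}.\tag{14}$$

This proves (b). ∎

### G. Deterministic Reservoirs Reproduce the Climate

We use standard facts about Gibbs $u$-states, the invariant measures with absolutely continuous conditionals on strong unstable leaves. For partially hyperbolic attracting sets of $C^2$ diffeomorphisms, the following hold [19, Sec. 11.2].

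- The $u$-states form a compact convex set.
- For Lebesgue-almost every point of the basin, all limits of its empirical measures are $u$-states.
- If the diffeomorphisms converge in $C^2$, limits of their $u$-states are $u$-states of the limit.

For a transitive hyperbolic attractor of a flow, the SRB measure is the only flow-invariant $u$-state of $\varphi_1$. Indeed, such a state satisfies the entropy formula, which characterizes the SRB measure [20].

*Proof of Theorem 3.* Suppose the claim fails for a sequence of networks with $\tau,\varepsilon\to0$. Put $L=\lceil1/\tau\rceil$. Step 4 and Gronwall's inequality show that $\psi^L\to\varphi_1$ in $C^2$ near $\overline U$. Thus $\psi^L$ eventually has a partially hyperbolic attracting set in $U$.

For a standard warm-up, $\Theta\circ\phi^{t_0}$ is a diffeomorphism that does not depend on the starting point, so it preserves null sets. By Eq. (14), each forecast has the same limiting statistics as its $\psi$-orbit, and this orbit eventually stays in $U$.

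Split the orbit into its $L$ residue classes. For almost every starting point, each limit of the empirical measures is then an average of $u$-states of $\psi^L$. It is therefore a $u$-state, and it is also $\psi$-invariant.

By our supposition, each network has such a limit at distance at least $\eta$ from $\nu$. Let $\nu'$ be an accumulation point of these measures. It is a $u$-state of $\varphi_1$. It is also flow-invariant, because $\psi^{\lfloor s/\tau\rfloor}\to\varphi_s$ uniformly on $\overline U$ for every $s\ge0$. Hence $\nu'=\nu$, a contradiction. The claim about the CDE follows from Sec. II C. ∎

The random baseline of Ref. [2] has zero bias, and it cannot satisfy Theorem 3 in general. The reason is the known mirror symmetry of such networks [21]. For every size, seed, and linear readout, a network started at rest and warmed up with constant input gives opposite forecasts from $y$ and $-y$. Let $\nu^-$ be the reflection of $\nu$. By the triangle inequality, one of the two forecasts has a limiting measure at distance at least $\frac12d_W(\nu,\nu^-)$ from $\nu$. For an asymmetric $\nu$, this error floor applies on at least half of $U\cap(-U)$ by volume. It is caused by the missing bias, so it does not rule out random reservoirs that have one.

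## IV. Discussion and Outlook

We have shown that the delay line and the simple cycle learn polynomial flows, and many other analytic flows, with one set of weights. The reuse of hyperparameters observed in Ref. [2] thus holds, in the limit studied here, for a whole class of systems. With the training rule of Eq. (2), the abrupt failures recorded there cannot occur under the hypotheses of Theorem 1. Equation (7) makes the influence of the past contract, while the ridge penalty keeps the learned correction at order $\tau$.

The theorems do not certify the benchmark itself. They require a small sampling step, a large reservoir, and designed input signs. Reference [2] uses 300 neurons, signs taken from the digits of $\pi$, and ridge regression without offset or preconditioner. We also assume noise-free data and exact arithmetic, which matters because the readout weights may grow exponentially with the depth.

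Two extensions remain open. Our factorization uses the fact that each neuron has at most one predecessor, so the cycle with jumps needs a new argument. In addition, Theorem 3 assumes uniform hyperbolicity, although Theorems 1 and 2 do not. Convergence of the climate for singular attractors such as the Lorenz attractor is not proved here.

## Data Availability

No data were generated or analyzed.
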